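# Constant Gauss curvature foliations of AdS spacetimes with particles, by Perron's method and duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Schlenker proved that the complement of the convex core in a convex globally hyperbolic maximal anti-de Sitter 3-manifold with particles has a unique foliation by constant Gauss curvature surfaces. We give a direct proof inside the given spacetime. Perron's method produces the leaves near the convex core, and their polar duals are barriers for all the other leaves. The proof uses no Teichmüller theory, harmonic maps, maximal surfaces or elliptic theory on cones.

## 1. Introduction

Let $N\cong\Sigma\times\mathbb R$ be a convex globally hyperbolic maximal AdS 3-manifold with particles, in the sense of [BS, CS]. Here $\Sigma$ is a closed oriented surface. The particles are finitely many timelike cone lines, possibly none, with angles $\theta_i\in(0,\pi)$ satisfying $2\pi\chi(\Sigma)+\sum(\theta_i-2\pi)<0$. Points off the particles are called *regular*. We write $C(N)$ for the convex core.

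The shape operator of a spacelike surface is $B=\nabla n$, where $n$ is the future unit normal. The Gauss curvature is $K=-1-\det B$.

For $\kappa>0$, a **$\kappa$-surface** is a closed connected embedded spacelike surface that is orthogonal to the particles, is $C^2$ away from them, and has $\det B=\kappa$. It is *future-convex* if $B>0$ and *past-convex* if $B<0$. These are the locally strictly convex surfaces of constant Gauss curvature $K=-1-\kappa$ considered in [CS].

**Theorem.** *For each $\kappa>0$, $N$ contains exactly one future-convex and exactly one past-convex $\kappa$-surface. Both are smooth away from the particles. As $\kappa$ ranges over $(0,\infty)$, the future-convex surfaces foliate the past component of $N\setminus C(N)$, and the past-convex surfaces foliate the future component.*

*In particular, $N\setminus C(N)$ has a unique foliation by locally strictly convex surfaces of constant Gauss curvature orthogonal to the particles.*

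As in [BBZ, CS], the foliation is a continuous foliation by closed leaves.

### Previous work

Without particles the theorem is due to Barbot, Béguin and Zeghib [BBZ], who construct smooth barriers and apply an existence theorem of Gerhardt. Bonsante and Seppi [BSe] extended it, by approximation, to domains of dependence without a group action.

With particles it is the main result of Chen and Schlenker [CS, Theorem 1.1], and theirs is the only proof I know. For each $K$ they show that a map from a product of two Teichmüller spaces to the space of all such spacetimes is a homeomorphism. Their proof relies on:

- Toulisse's theorems on maximal surfaces and minimal Lagrangian maps [T];
- Gell-Redman's theory of harmonic maps of cone surfaces [GR];
- the Mess parametrization with particles [BS];
- Schlenker's theorem on degenerating convex surfaces [S].

Chen and Tamburelli [CT] showed how to pass between this foliation and the constant mean curvature foliation. In the AdS case they deduce the latter from [CS].

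### What is new

The contribution is the proof, which needs none of the four results above and no lemma of [CS]. It rests on two observations.

1. A future-convex surface with $\det B\ge\kappa$ yields a $\kappa$-surface by Perron's method. For small $\kappa$, such a barrier is easy to find next to the convex core. Duality exchanges past with future and $\kappa$ with $1/\kappa$, so it supplies barriers for all $\kappa$.
2. No condition has to be imposed at the particles. Convex functions on a cone of angle less than $\pi$ satisfy an elementary Harnack inequality, which forces the Perron solution to be orthogonal to the particles.

The outside inputs are basic facts about $N$ and its convex core, and the classical interior regularity theory of the Monge–Ampère equation on a Euclidean disc. They are stated in Section 2. The parametrization and landslide results of [CS] are neither used nor reproved.

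Several of the techniques are borrowed. Perron's method for viscosity solutions is due to Ishii (see [CIL]), and Clarke and Smith [ClS] used a Perron method for the Gauss curvature Plateau problem. Polar duality and comparison along the normal flow appear in [BBZ, CS]. Moving an extremum off a cone point by a small perturbation is a device of Jeffres [J].

## 2. Background

### 2.1. Facts about $N$

We use the following facts and their time reverses.

**(G1) Causality** ([BS, §2], [BBS]). We can identify $N$ with $\Sigma\times\mathbb R$ so that the vertical lines are future timelike and include the particles. Every closed connected embedded surface that is spacelike, or just locally achronal, is a Cauchy surface and is the graph of a continuous function on $\Sigma$. Every future-inextendible causal curve enters the chronological future of every Cauchy surface.

We compare such graphs by their heights, writing $S\le S'$, or $S<S'$ if the inequality is strict everywhere.

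**(G2) Maximality** (existence and uniqueness of the maximal extension, [BS, Proposition 2.6]). Let $M$ be an AdS manifold with particles that has a locally convex spacelike Cauchy surface $S$ orthogonal to the particles. Let $M_0\subset M$ be an open set for which $S$ is also a Cauchy surface. Then every isometric embedding $M_0\to N$ taking $S$ to a Cauchy surface extends to an isometric embedding $M\to N$.

**(G3) The convex core** ([BS, Lemmas 1.5 and 1.6, Remark 2.1]). The core $C(N)$ is the region between two spacelike graphs $P\le P_+$. The surface $P$ is locally future-convex and is pleated along a geodesic lamination that stays away from the particles. Thus every regular point of $P$ is interior to a geodesic segment of $N$ contained in $P$. Near each particle, $P$ is totally geodesic and orthogonal to the particle.

Since $C(N)$ is the smallest convex subset of $N$, every future-convex $\kappa$-surface $S$ satisfies $S\le P$.

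### 2.2. Charts

Let $E_\theta$ be the Euclidean cone of angle $\theta$, with vertex $0$ and radial function $r=|x|$. The local model of $N$ is
$$\mathbb A_\theta=\{(x,s,w)\in E_\theta\times\mathbb R^2:\ |x|^2-s^2-w^2=-1\},$$
with the metric induced by $|dx|^2-ds^2-dw^2$. At a regular point, $\theta=2\pi$. Away from the vertex we compute by developing $E_\theta$ into $\mathbb R^2$.

Each point of $N$ is the centre of a projective **chart**
$$(x,s)\longmapsto \frac{(x,s,1)}{\sqrt{1+s^2-|x|^2}},\qquad |x|<\eta,\quad |s|<3\eta,$$
with $s$ increasing to the future. Geodesics are straight lines, and the light cone of the centre is $|s|=|x|$. We take $\eta\le 1/10$ so small that all light rays have slope between $1/2$ and $2$.

A spacelike graph $s=u(x)$ has position vector and future unit normal
$$X=\frac{(x,u,1)}{\rho},\qquad n=\frac{(Du,\ 1,\ x\cdot Du-u)}{\sigma},\tag{1}$$
where
$$\rho^2=1+u^2-|x|^2,\qquad \sigma^2=1+(x\cdot Du-u)^2-|Du|^2.$$
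The graph is spacelike exactly when $\sigma^2>0$.

The second fundamental form is $-\langle n,D^2X\rangle=D^2u/(\rho\sigma)$. The vector $(x,u,1)$ and its two partial derivatives have Gram determinant $-\sigma^2$, so the induced metric $I$ has determinant $\sigma^2/\rho^6$. Hence $\det B=\kappa$ becomes
$$\det D^2u=\kappa\, f(x,u,Du),\qquad f=(\sigma/\rho)^4. \tag{2}$$
Our choice of $\eta$ gives $0<f<4$ on all spacelike planes in the chart. Also
$$B=(\mathrm{Id}+o(1))\,D^2u\qquad\text{as }(x,u,Du)\to0. \tag{3}$$

In a chart centred on a particle, the planes $s=\mathrm{const}$ are orthogonal to the particle. A locally convex graph is orthogonal to the particle exactly when $u-u(0)=o(r)$. By convexity this is equivalent to $Du\to0$ at the vertex. These two conditions express the definitions of [CS] and [BS], respectively.

Write the principal curvatures as $\tan a_1,\tan a_2$, with $|a_i|<\pi/2$. The normal flow $\Phi=\cos t\,X+\sin t\,n$ pulls the AdS metric back to
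$$-dt^2+I(A_t\,\cdot,A_t\,\cdot),\qquad A_t=\cos t\,\mathrm{Id}+\sin t\,B. \tag{4}$$
The eigenvalues of $A_t$ are $\cos(a_i-t)/\cos a_i$. While they are positive, the slice at time $t$ has principal curvatures
$$\tan(a_1-t),\qquad \tan(a_2-t). \tag{5}$$

### 2.3. Convex future sets

A **future set** is a closed set $F\subset N$ that contains its chronological future $I^+(F)$. If $\partial F$ passes close to the centre of a chart, then in that chart $F=\{s\ge u(x)\}$ for a $2$-Lipschitz function $u$. We call $F$ **convex** if these functions are locally convex away from the particles.

We understand curvature inequalities for $\partial F$ in the viscosity sense, and only at regular points:

- $\det B\ge\kappa$ means that every smooth spacelike surface touching $\partial F$ locally from the future has $\det B\ge\kappa$ at the contact point.
- $\det B\le\kappa$ means that every smooth spacelike surface with $B>0$ touching $\partial F$ locally from the past has $\det B\le\kappa$ at the contact point.

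In a chart these say that $u$ is a viscosity subsolution, respectively supersolution, of (2). Both properties pass to locally uniform limits, also when $\kappa$ varies and converges. The first passes to suprema [CIL, §§4 and 6].

### 2.4. Interior regularity in the plane

Let $u$ be a convex function on a disc $D\subset\mathbb R^2$, with subdifferential $\partial u$.

**(R1)** (Alexandrov, Heinz.) If $\det D^2u\ge\lambda>0$ in the viscosity sense, then $u$ is not affine on any segment.

**(R2)** (Heinz, Caffarelli.) Let $Q$ be a compact set containing all triples $(x,u(x),p)$ with $p\in\partial u(x)$, and let $g$ be smooth and positive near $Q$. If $u$ is a viscosity solution of $\det D^2u=g(x,u,Du)$, then $u$ is smooth. Moreover, $|D^2u|$ at the centre of $D$ is bounded in terms of $D$, $Q$, $\min_Q g$ and the Lipschitz norm of $g$ on $Q$.

These results are usually stated for the Monge–Ampère measure $\mu_u$, so we recall the translation. A viscosity lower bound $\lambda$ holds at every point of twice differentiability, and so gives $\mu_u\ge\lambda\,dx$. A viscosity upper bound $\Lambda$ passes to the $C^{1,1}$ inf-convolutions of $u$, and in the limit gives $\mu_u\le\Lambda\,dx$.

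Now (R1) is [F, Theorem 2.19]. In (R2), the modulus of strict convexity is uniform, by (R1) and compactness. One then applies in turn the interior $C^{1,\alpha}$ estimate [C2], the interior $C^{2,\alpha}$ estimate [C1], and Schauder theory. See also [F, Chapter 4].

## 3. Three lemmas on convexity

The first lemma is the Harnack inequality mentioned in the introduction.

**Lemma 1.** *Let $\theta<\pi$ and $c=\cos(\theta/2)$. Let $u$ be continuous on a disc about the vertex of $E_\theta$ and locally convex away from the vertex. Then $u\ge u(0)$, and for each radius $R>0$ within the disc,*
$$\max_{r\le cR}u\ \le\ \min_{r=R}u.$$

*Proof.* Let $|y|=R$. Cut the cone along the ray through $y$. Since $\theta<\pi$, the two copies of $y$ are joined by a segment in the resulting sector. This segment is a loop around the vertex, and its midpoint has radius $cR$. By convexity, $u\le u(y)$ on the loop.

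Repeat the construction from the midpoint, and continue. We obtain points tending to $0$ along which $u$ does not increase. Hence $u(0)\le u(y)$ for every $y$.

By convexity, $u$ is therefore nondecreasing along rays. Every ray meets the first loop at radius at least $cR$, so $u\le u(y)$ on $\{r\le cR\}$. ∎

**Lemma 2.** *Let $F$ be a convex future set containing $P$. At a regular point of $\partial F$, every support plane is spacelike.*

*Proof.* Centre a chart at the point. Since $F$ is a future set, $u(x)\le|x|$. So each $p\in\partial u(0)$ satisfies $p\cdot x\le u(x)\le |x|$, and $|p|\le1$.

Suppose $|p|=1$. Then $u(tp)=t$ for small $t\ge0$, so $\partial F$ contains a future null segment. Extend it to the future as far as possible within the regular part of $\partial F$.

If the extension has a future endpoint, centre a chart there. Then $u(-te)=-t$ for some unit vector $e$ and all small $t\ge0$. At a particle this contradicts Lemma 1. At a regular point, convexity gives $u(te)\ge t$, so $u(te)=t$ and the segment extends further.

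Thus $\partial F$ contains a future-inextendible null geodesic. It never enters $I^+(P)$, which lies in the interior of $F$. This contradicts (G1). ∎

Limits of subgradients are subgradients, so Lemma 2 has the following consequence.

> **(∗)** Over a small disc about a regular point of $\partial F$, the support planes of $u$ lie in a compact set of spacelike planes. The same holds, uniformly for large $j$, for convex functions $u_j$ converging uniformly to $u$. In particular, $f$ has a positive lower bound on these planes.

This allows us to apply (R1) and (R2) to equation (2).

Define a **$\kappa$-barrier** to be a graph $S\le P$ over $\Sigma$ that bounds a convex future set and satisfies $\det B\ge\kappa$. It need not be smooth or orthogonal to the particles. By (G3), a future-convex $\kappa'$-surface is a $\kappa$-barrier whenever $\kappa'\ge\kappa$.

**Lemma 3.** *For small $\varepsilon>0$ there are $\tan^2\varepsilon$-barriers $P_\varepsilon$, which converge to $P$ as $\varepsilon\to0$.*

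*Proof.* For $y$ below $P$, let $\tau(y)$ be the supremum of the lengths of causal curves from $y$ to $P$. By (∗), (G3) and compactness, $P$ is uniformly spacelike. So for $y$ in a thin collar below $P$, these curves all stay in one chart, of one of two kinds:

- a chart centred on a particle, in which $P=\{s=0\}$ and the metric is $-d\tau^2+\cos^2\tau\,I_P$, with $I_P$ the metric of $P$;
- a regular chart, in which $\tau(y)=\max_{z\in P}d(y,z)$ for the local Lorentzian distance $d$.

On the collar, $\tau$ is therefore continuous, vanishes only on $P$, and strictly decreases along future timelike curves. For small $\varepsilon$, the level set $P_\varepsilon=\{\tau=\varepsilon\}$ is an achronal graph, and $P_\varepsilon\to P$.

We claim that at each regular point $y\in P_\varepsilon$, a smooth surface with $B=\tan\varepsilon\,\mathrm{Id}$ touches $P_\varepsilon$ from the past. In a chart of the first kind, $P_\varepsilon$ itself is such a surface, by (5).

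In a chart of the second kind, choose $z\in P$ with $d(y,z)=\varepsilon$, and a support plane $\Pi$ of $P$ at $z$. Near $z$, the plane $\Pi$ lies below $P$, and $P$ lies below the smooth surface $\{d(y,\cdot)=\varepsilon\}$. So $\Pi$ is tangent to that surface, and hence orthogonal to the segment $[y,z]$.

For $y'$ near $y$, the perpendicular from $y'$ to $\Pi$ can be continued to $P$. Thus $\tau(y')\ge d(y',\Pi)$, with equality at $y$. It follows that the surface at distance $\varepsilon$ in the past of $\Pi$ touches $P_\varepsilon$ from the past at $y$. By (5), this proves the claim.

A continuous function that is touched from below at every point by a smooth function with positive definite Hessian is locally convex. So $P_\varepsilon$ bounds a convex future set. The claim also shows that any surface touching $P_\varepsilon$ from the future has $B\ge\tan\varepsilon\,\mathrm{Id}$ at the contact point. ∎

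## 4. Perron's method

**Proposition 4.** *If $S_0$ is a $\kappa$-barrier, there is a future-convex $\kappa$-surface $S$ with $S_0\le S<P$.*

*Proof.* Let $F$ be the intersection of the future sets bounded by all the $\kappa$-barriers. It is a future set, and its boundary $S$ is a graph with $S_0\le S\le P$.

The maximum of two barriers is a barrier. So in a chart centred on $S$, the function $u$ describing $S$ is the supremum of the functions describing the barriers that pass close to the centre. Convexity and the subsolution property pass to suprema. Hence $S$ is the highest $\kappa$-barrier.

*Step 1: $S<P$.* Suppose that $S$ touches $P$ at the centre of a chart, and let $v\ge u$ describe $P$. If the centre is on a particle, then $0\le u\le v=0$ nearby, by Lemma 1 and (G3). So we may assume that the contact point is regular.

By (G3), $v$ is affine on a segment with $0$ in its interior. On this segment $u-v$ is convex, nonpositive and zero at $0$, so it vanishes. Thus $u$ is affine on a segment, contradicting (∗) and (R1).

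*Step 2: $S$ cannot be raised.* Take a chart centred on $S$. We claim that there is no smooth convex spacelike graph $\psi$ over $\{r\le R\}$, lying below $P$, such that
$$\det D^2\psi\ge\kappa f(x,\psi,D\psi),\qquad \psi(0)>u(0),\qquad \psi<u\ \text{ on }\{r=R\}.$$
(At a particle, smoothness is required only away from the vertex.) Indeed, replacing $u$ by $\max(u,\psi)$ on this disc would give a higher barrier.

*Step 3: regular points.* Suppose that $\det B\le\kappa$ fails at the centre of a regular chart. Then a smooth spacelike graph $\varphi$ touches $u$ from below at $0$, with $D^2\varphi>0$ and $\det D^2\varphi>\kappa f$ there. Choose $R$ small and then $\delta>0$ small. The function
$$\psi=\varphi+\delta(R^2/2-r^2)$$
lies below $P$ by Step 1, and contradicts Step 2.

So $u$ is a viscosity solution of (2). By (∗) and (R2), the regular part of $S$ is smooth and spacelike, with $B>0$ and $\det B=\kappa$.

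*Step 4: particles.* Centre a chart at a point of $S$ on a particle. For small $R$ and $\delta>0$, the graph of $\psi=\delta+\sqrt\kappa\,r^2$ over $\{r\le R\}$ is spacelike and lies below $P$. It satisfies $\det D^2\psi=4\kappa>\kappa f$.

Applying Step 2 and letting $\delta\to0$ gives $\min_{r=R}u\le\sqrt\kappa R^2$ for all small $R$. By Lemma 1, $0\le u\le\sqrt\kappa\,r^2/c^2$ near the vertex. So $S$ is orthogonal to the particle. ∎

## 5. Duality

Every $\kappa$-surface is smooth away from the particles, by (R2). We next bound its curvature near them.

**Lemma 5.** *Let $S$ be a future-convex $\kappa$-surface.*

*(a) If $S$ is the graph of $u$ in a chart centred on a particle, then*
$$0\le u-u(0)\le\sqrt\kappa\,r^2/c^2\qquad\text{for } r<c\eta.$$

*(b) The principal curvatures of $S$ lie in a compact subset of $(0,\infty)$.*

*Proof.* (a) Suppose that $\min_{r=R}u>u(0)+\sqrt\kappa R^2$ for some $R<\eta$. For small $\delta>0$, the function
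$$u-u(0)-\sqrt\kappa\,r^2-\delta r$$
is positive on $\{r=R\}$ and zero at the vertex. By orthogonality, it is negative for small $r>0$. So it has an interior minimum at a regular point.

At that point $D^2u\ge2\sqrt\kappa\,\mathrm{Id}$, because $r$ is convex. This contradicts (2), since $f<4$. Now apply Lemma 1.

(b) Centre the chart at a singular point of $S$, and put $u_R(x)=R^{-2}u(Rx)$. Consider $u_R$ on a disc of radius $1/2$ about any point with $r=1$, in the universal cover of the punctured cone. This is a Euclidean disc.

By (a), the functions $u_R$ are uniformly bounded there. By convexity, their gradients are uniformly bounded on the concentric disc of radius $1/4$. They satisfy
$$\det D^2u_R=\kappa f(Rx,R^2u_R,R\,Du_R),$$
and as $R\to0$ the function $\kappa f(Rx,R^2z,Rp)$ converges smoothly to $\kappa$ on bounded sets.

By (R2), $D^2u_R$ is uniformly bounded at the centre of the disc. So $D^2u$ is bounded near the vertex. By (3) and compactness, $B$ is bounded on $S$. The lower bound follows from $\det B=\kappa$. ∎

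**Proposition 6.** *Let $S$ be a future-convex $\kappa$-surface. Its normal flow embeds $S\times[0,\pi/2]$ in $N$. The slices $S^t$ are spacelike Cauchy surfaces orthogonal to the particles, with bounded principal curvatures given by (5). They fill the region between $S$ and $S^{\pi/2}$. The dual surface $S^{\pi/2}$ is a past-convex $(1/\kappa)$-surface.*

*Proof.* We construct the region abstractly and then apply maximality. By Lemma 5, the angles $a_i$ lie in a compact subset of $(0,\pi/2)$. So for small $\varepsilon>0$, formula (4) defines an AdS metric on the regular part of
$$M=S\times T,\qquad T=(-\varepsilon,\ \pi/2+\varepsilon).$$
The metrics of the slices are uniformly comparable to $I$. A causal curve parametrized by $t$ therefore has bounded speed in the compact surface $S$. Hence all slices are Cauchy surfaces of $M$.

*The singular lines of $M$ are particles.* Centre a chart at a singular point $o$ of $S$. By (1), the $E_\theta$-component of $\Phi(x,t)$ is
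$$\xi=\frac{\cos t}{\rho}\,x+\frac{\sin t}{\sigma}\,Du.$$
Near the vertex, $Du\to0$, and $D^2u$ lies between two positive multiples of the identity. So $x\cdot Du$ lies between two positive multiples of $r^2$. After decreasing $\varepsilon$, we get $\xi\cdot x>0$ for all small $x\ne0$ and all $t\in T$.

Thus $\xi$ is nonzero and makes an angle less than $\pi/2$ with $x$. Consequently $\Phi$ is a well-defined map into $\mathbb A_\theta$, with these properties:

- it is continuous, and maps the axis $\{o\}\times T$ injectively into the singular line $\ell$, by $t\mapsto(0,\sin t,\cos t)$;
- away from the axis, it is a local isometry into $\mathbb A_\theta\setminus\ell$;
- it takes a small loop winding once around the axis to a loop winding once around $\ell$.

Let $z$ be on the axis, and let $W$ be a small compact neighbourhood of $z$. Choose an open solid cylinder $V$ around $\Phi(z)$ that misses $\Phi(\partial W)$, and let $V'\subset W$ be the component of $\Phi^{-1}(V)$ containing $z$.

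Off the axis, $\Phi$ maps $V'$ to $V\setminus\ell$ by a proper local diffeomorphism, which is a connected covering. By the third property this covering is surjective on fundamental groups, so it has one sheet. Hence $\Phi|_{V'}$ is injective, and it is an isometric chart of $M$ at $z$.

*Embedding in $N$.* For small $|t|$, the normal flow takes values in $N$. It is locally injective by the above, and it is injective on the compact set $S\times\{0\}$. So it embeds a thin slab $M_0=S\times(-\varepsilon',\varepsilon')$ isometrically. By (G2), this embedding extends to $M$.

By (G1), the slices are graphs and Cauchy surfaces of $N$. They vary continuously with $t$, so they fill the region between $S$ and $S^{\pi/2}$.

The unit normal of $S^t$ is $-\sin t\,X+\cos t\,n$. Its $E_\theta$-component tends to zero at the axis, so $S^t$ is orthogonal to the particles. Finally, the principal curvatures of $S^{\pi/2}$ are $-\cot a_1$ and $-\cot a_2$. They are negative, with product $1/\kappa$. ∎

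## 6. Comparison

**Proposition 7.** *Let $S$ be a future-convex $\kappa$-surface and $S'$ a future-convex $\kappa'$-surface. If $\kappa'>\kappa$, then $S'<S$. If $\kappa'=\kappa$, then $S'=S$.*

*Proof.* Assume that $\kappa'\ge\kappa$ and that $S'<S$ fails. By (G3) and its time reverse,
$$S'\le P\le P_+\le S^{\pi/2}.$$
So there is a largest $t\in[0,\pi/2]$ for which $S'$ meets $S^t$, and then $S'\le S^t$.

At a regular contact point, the shape operators satisfy $0<B'\le B^t$. By (5), this gives
$$a_1,a_2>t,\qquad \kappa'\le\tan(a_1-t)\tan(a_2-t),\qquad \tan a_1\tan a_2=\kappa. \tag{6}$$

Suppose instead that the contact point is on a particle. Centre a chart there, and let $u\le v$ describe $S'$ and $S^t$. Both functions are $o(r)$. For small $\delta>0$, the function
$$u-v+\delta^2r-\delta r^2$$
is zero at the vertex, positive for small $r>0$, and nonpositive on $\{r=\delta\}$. It therefore has a local maximum at a point $x_\delta$ with $0<|x_\delta|<\delta$. Since $r$ is convex,
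$$D^2u(x_\delta)\le D^2v(x_\delta)+2\delta\,\mathrm{Id}.$$

Both Hessians are bounded, by Lemma 5 and Proposition 6. Write them in orthonormal frames and let $\delta\to0$ along a subsequence. By (3) and (5), we again obtain (6), for some limiting angles $a_1,a_2\in(0,\pi/2)$.

Since $\kappa'\ge\kappa$, the relations (6) force $t=0$ and $\kappa'=\kappa$. This proves the first assertion. If $\kappa'=\kappa$, it shows that $S'\le S$, and by symmetry $S'=S$. ∎

## 7. Proof of the theorem

By time reversal, it suffices to treat future-convex surfaces and the past component $I^-(P)$ of $N\setminus C(N)$.

**Existence and uniqueness of the leaves.** Fix $\kappa>0$. The time reverses of Lemma 3 and Proposition 4 give a past-convex $\delta$-surface for some $\delta\le1/\kappa$. By the time reverse of Proposition 6, its dual is a future-convex $(1/\delta)$-surface, and hence a $\kappa$-barrier. Proposition 4 now gives a future-convex $\kappa$-surface $S_\kappa<P$.

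By Proposition 7, $S_\kappa$ is unique, and its height function $h_\kappa:\Sigma\to\mathbb R$ is strictly decreasing in $\kappa$ at every point.

**Continuity in $\kappa$.** Let $\kappa_j\to\kappa\in(0,\infty)$ monotonically. For large $j$, the surfaces $S_{\kappa_j}$ lie between $S_{2\kappa}$ and $P$. In charts they form a monotone sequence of $2$-Lipschitz convex graphs. So they converge uniformly to a graph that bounds a convex future set containing $P$.

The limit is a viscosity solution of (2). By (∗) and (R2), it is smooth and spacelike away from the particles. The estimate of Lemma 5(a) passes to the limit, so the limit is orthogonal to the particles. By uniqueness, it is $S_\kappa$.

**The limit $\kappa\to0$.** If $\kappa\le\tan^2\varepsilon$, then Lemma 3, Proposition 4 and uniqueness give $P_\varepsilon\le S_\kappa<P$. Hence $S_\kappa\to P$.

**The limit $\kappa\to\infty$.** Let $F$ be the closure of $\bigcup_\kappa I^+(S_\kappa)$, and suppose that $F\neq N$. In a chart centred on $\partial F$, the surfaces $S_\kappa$ with $\kappa$ large are graphs of $2$-Lipschitz convex functions $u_\kappa$. These decrease uniformly to the function describing $\partial F$. So $F$ is a convex future set containing $P$.

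Take the centre of the chart to be regular. By (∗), there are a disc $D$ and a constant $\lambda>0$ such that $f(x,u_\kappa,Du_\kappa)\ge\lambda$ on $D$ for all large $\kappa$. Since $Du_\kappa$ is injective and $|Du_\kappa|\le2$,
$$\kappa\lambda\,\mathrm{area}(D)\le\int_D\det D^2u_\kappa\,dx=\mathrm{area}\big(Du_\kappa(D)\big)\le4\pi.$$
This is impossible for large $\kappa$, so $F=N$.

It follows that $h_\kappa(q)\to-\infty$ for each $q\in\Sigma$. Otherwise the chronological past of the point $(q,\inf_\kappa h_\kappa(q))$ would be a nonempty open set missing $F$.

**Conclusion.** For each $q$, the function $\kappa\mapsto h_\kappa(q)$ decreases continuously and strictly from the height of $P$ to $-\infty$. Hence
$$\Sigma\times(0,\infty)\longrightarrow I^-(P),\qquad (q,\kappa)\longmapsto(q,h_\kappa(q))$$
is a homeomorphism, and the surfaces $S_\kappa$ foliate $I^-(P)$.

Finally, every leaf of any foliation as in the theorem is a future-convex or past-convex $\kappa$-surface for some $\kappa>0$. By Proposition 7 and its time reverse, it is one of the leaves just constructed. So the foliation is unique. ∎

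**Remark.** For $\kappa=1$ we have $a_1+a_2=\pi/2$. By (5), the slice at time $\pi/4$ from $S_1$ is a Cauchy surface of zero mean curvature, orthogonal to the particles. The existence of such a surface, proved in [T] and used as an input in [CS], is here a consequence.
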